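# A short proof of the formula for centered lozenge tilings of a symmetric hexagon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu and Krattenthaler, and independently Helfgott and Gessel, counted the lozenge tilings of a hexagon with sides $a,a,b$ that contain the central lozenge. We derive their formula from Lagrange interpolation and the zeros of one explicit polynomial. Both parities of $a$ are treated at once. The proof uses no determinant other than Vandermonde's, no theory of orthogonal polynomials, and no hypergeometric transformation.

## 1. Introduction

A *semiregular hexagon* with sides $a,b,c$ is an equiangular hexagon on the triangular lattice whose consecutive sides have lengths $a,b,c,a,b,c$. A *lozenge* is the union of two unit triangles with a common edge. Write $P(a,b,c)$ for the number of lozenge tilings of the hexagon. These tilings correspond to boxed plane partitions [3], so MacMahon's theorem [10] gives

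$$P(a,b,c)=\prod_{i=1}^a\prod_{j=1}^b\prod_{k=1}^c\frac{i+j+k-1}{i+j+k-2}.\tag{1.1}$$

We shall compute only proportions of tilings, and will not need (1.1).

When $a+b$ is odd, the center of the hexagon with sides $a,a,b$ is the center of a lozenge. A tiling that uses this lozenge is called *centered*. Propp [11, Problem 1] asked for a proof that one third of the tilings are centered when $a=2n-1$ and $b=2n$. Ciucu and Krattenthaler [1] answered this by finding the proportion for all $a$ and $b$. With $(z)_k=z(z+1)\cdots(z+k-1)$ and $(z)_0=1$, put

$$Q(m,n)=\frac{(2n)!^2\,(2m)!\,(m+2n-1)!}{2\cdot n!^2\,m!\,(2m+4n-2)!}\sum_{i=0}^{n-1}\frac{(-1)^{n-i-1}}{2n-2i-1}\,\frac{(m+n-i)_{2i}}{i!^2}.\tag{1.2}$$

We give new proofs of the following results of theirs.

**Theorem 1.** *For integers $m\ge0$ and $n\ge1$, the semiregular hexagon with sides $2n-1,2n-1,2m$ has exactly $Q(m,n)P(2n-1,2n-1,2m)$ centered tilings.*

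**Theorem 2.** *For integers $m,n\ge1$, the semiregular hexagon with sides $2n,2n,2m-1$ has exactly $Q(m,n)P(2n,2n,2m-1)$ centered tilings.*

Propp's problem is the case $m=n$ of Theorem 1.

**Corollary 3.** *For $n\ge1$ we have $Q(n,n)=1/3$. Thus one third of the tilings are centered if the sides are $2n-1,2n-1,2n$ or $2n,2n,2n-1$.*

The proof of the theorems in [1] uses a factorization theorem for matchings, nonintersecting paths, and a determinant evaluation in six steps. Fulmek and Krattenthaler [6] extended that method to other lozenges on a symmetry axis.

The work closest to ours is the independent solution of Helfgott and Gessel [7], and our first step (Lemma 4) is the same as theirs. From there they pass to Hankel determinants of power sums. They evaluate one family of these by an argument of Zavrotsky and the Hilbert determinant, and obtain a second family through Jacobi's identity. The outcome is a different sum, which must still be transformed to give (1.2).

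Formulas for an arbitrary lozenge in an arbitrary hexagon were found by Fischer [5], as a triple sum, and by Johansson [8], in terms of Hahn polynomials. Fischer reduces hers to a single sum at the center, from which (1.2) follows by Bailey's ${}_4F_3$ transformation. Schönfelder [12] recently used her triple sum and computer algebra to prove Krattenthaler's conjecture on the "$1/3$-phenomenon" at general positions.

In the proof below, the sum in (1.2) is, up to sign, the value at $0$ of an explicit polynomial. The factor in front of it is, up to the same sign, the reciprocal of the sum of that polynomial along the axis of the hexagon. So (1.2) is obtained as it stands.

Section 2 deduces the theorems from the lemmas of the later sections, and proves the corollary. In Section 3 we replace tilings by weighted subsets of the axis. In Section 4 we compute the weight of the subsets containing the center by Lagrange interpolation. The sums needed for this are evaluated in Section 5 by counting zeros.

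## 2. Outline of proofs

For a positive integer $N$, let

$$X_N=\Big\{-\frac{N-1}2,\,-\frac{N-3}2,\,\dots,\,\frac{N-1}2\Big\}.$$

For a finite set $S$ of real numbers, let $\Delta(S)$ be the product of the differences $y-x$ over all pairs $x<y$ in $S$. Binomial coefficients are regarded as polynomials in their upper entry. Define

$$g_n(x,N)=\sum_{i=0}^{n-1}\frac1{2n-2i-1}\binom{\frac{N-1}2-x}{i}\binom{\frac{-N-1}2-x}{i}\binom{2x-1}{2n-2i-2}\tag{2.1}$$

and

$$L_n(N)=\frac{(-1)^{n-1}}{(2n-1)!!^2}\prod_{j=1-n}^{n-1}(N+2j).\tag{2.2}$$

By inspection, $g_n$ is a polynomial in $x$ and $N$ of total degree at most $2n-2$, and it is even in $N$.

**Proof of Theorems 1 and 2.** Let $(a,b)$ be $(2n-1,2m)$ or $(2n,2m-1)$. In both cases $N=a+b$ equals $2m+2n-1$. By Lemma 4, the proportion of centered tilings is

$$\sum_{S\ni0}\Delta(S)^2\Big/\sum_S\Delta(S)^2,\tag{2.3}$$

where $S$ runs over the $a$-element subsets of $X_N$. By Lemma 7,

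$$\sum_{x\in X_N}g_n(x,N)f(x)=L_n(N)f(0)$$

for every polynomial $f$ of degree at most $2n-1$. Since $2n-2\le a-1\le2n-1$, Lemma 5 applies and shows that (2.3) equals $g_n(0,N)/L_n(N)$.

Now $\binom{-1}{2n-2i-2}=1$, so the definitions give

$$g_n(0,N)=\sum_{i=0}^{n-1}\frac{(-1)^i}{2n-2i-1}\,\frac{(m+n-i)_{2i}}{i!^2}$$

and

$$\frac{(-1)^{n-1}}{L_n(N)}=\frac{(2n-1)!!^2}{(2m+1)(2m+3)\cdots(2m+4n-3)}=\frac{(2n)!^2\,(2m)!\,(m+2n-1)!}{2\cdot n!^2\,m!\,(2m+4n-2)!}.$$

Hence $g_n(0,N)/L_n(N)=Q(m,n)$. ∎

In [1] the corollary is deduced with the Gosper–Zeilberger algorithm. Here is a deduction by hand. Nothing in Sections 3–5 depends on it.

**Proof of Corollary 3.** Put $k=2n-1$ and $c_i(p)=\binom pi\binom{-p-1}i$, and let

$$A(n,p)=g_n(0,2p+1)=\sum_{i=0}^{n-1}\frac{c_i(p)}{k-2i},\qquad B(n,p)=L_n(2p+1).$$

Then $Q(n,n)$ is the value of $A/B$ at $(n,2n-1)$. From the definition of $c_i$,

$$(p-i)c_i(p)=(p+i)c_i(p-1),\qquad (i+1)^2c_{i+1}(p)=-(p-i)(p+i+1)c_i(p).\tag{2.4}$$

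We claim that, for $p\ge1$,

$$(2p-k)A(n,p)-(2p+k)A(n,p-1)=\frac{2n^2c_n(p)}{p(p+n)},\tag{2.5}$$

$$(k+2)^2A(n+1,p)+(2p-k)(2p+k+2)A(n,p)=(4n+1)c_n(p).\tag{2.6}$$

By (2.4), the $i$-th term on the left of (2.5) is $-2p\,c_i(p)/(p+i)=U_{i+1}-U_i$, where $U_i=2i^2c_i(p)/(p(p+i))$. This proves (2.5). The left side of (2.6) is

$$\sum_{i=0}^{n}\Big(\frac{4i^2}{k+2-2i}+(k+2+2i)\Big)c_i(p)+\sum_{i=0}^{n-1}\Big(\frac{4(p-i)(p+i+1)}{k-2i}-(k+2+2i)\Big)c_i(p).$$

The contributions of the fractions cancel by (2.4), leaving $(k+2+2n)c_n(p)$. This proves (2.6).

By (2.2), $B$ satisfies the same two relations with right sides $0$. They therefore give the increments of $A/B$ along the path

$$(n,2n-1)\to(n,2n)\to(n+1,2n)\to(n+1,2n+1).$$

Use $(n+1)^2c_{n+1}(2n+1)=-(3n+1)(3n+2)c_n(2n)$ in the last step. The three increments are then

$$(6n+1)\gamma,\quad-(12n+3)\gamma,\quad(6n+2)\gamma,\qquad\text{where }\gamma=\frac{c_n(2n)}{3(2n+1)(6n+1)B(n,2n)}.$$

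Their sum is $0$, so $Q(n+1,n+1)=Q(n,n)$. Finally, $Q(1,1)=1/3$. ∎

## 3. Reduction to subsets of the axis

This section recalls the Gelfand–Tsetlin count of tilings of a half hexagon, as used in [2] and [7]. We include the usual proof.

For $j\ge1$, choose a polynomial $F_j$ with $F_j(y+\frac12)-F_j(y-\frac12)=y^{j-1}$. It has degree $j$ and leading coefficient $1/j$. If $t-s$ is a positive integer, then, summing in unit steps,

$$\sum_{y=s+1/2}^{t-1/2}y^{j-1}=F_j(t)-F_j(s).\tag{3.1}$$

Draw the hexagon with its center at the origin and its two sides of length $b$ vertical. We allow $b=0$. The vertical axis of the hexagon consists of $a+b$ unit edges, which we label by the heights $x\in X_{a+b}$ of their midpoints. A tiling *crosses* an edge if that edge is the short diagonal of one of its lozenges. Thus a tiling is centered precisely when it crosses the edge $0$ of the axis.

**Lemma 4.** *Every tiling crosses exactly $a$ edges of the axis. A given $a$-element set $S\subseteq X_{a+b}$ is the set of crossed edges for exactly $\Delta(S)^2/(0!\,1!\cdots(a-1)!)^2$ tilings.*

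*Proof.* Let $\ell_0,\dots,\ell_a$ be the vertical lattice lines from the left side to the axis. Let $S_r\subseteq X_{b+r}$ be the set of heights of the crossed edges on $\ell_r$, with $S_0=\emptyset$.

The strip between $\ell_{r-1}$ and $\ell_r$ is a chain of triangles. Their vertical edges lie alternately on $\ell_r$ and $\ell_{r-1}$, the first and last on $\ell_r$. Delete the triangles whose vertical edge is crossed. The rest of the strip can be tiled if and only if every remaining run of triangles has even length, and the tiling is then unique. This condition says that the elements $x_i$ of $S_r$ and $y_i$ of $S_{r-1}$ alternate, beginning and ending with $S_r$. So $|S_r|=r$ and

$$x_1<y_1<x_2<\dots<y_{r-1}<x_r.$$

We claim that the number of such interlacing sequences $S_0,\dots,S_r$ with given $S_r$ is $\Delta(S_r)/(0!\,1!\cdots(r-1)!)$. This is clear for $r=1$. For the induction step, sum the Vandermonde determinant $\Delta(S_{r-1})=\det(y_i^{j-1})$ row by row, using (3.1). With $F_0=1$, we get

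$$\sum_{S_{r-1}}\Delta(S_{r-1})=\det_{1\le i,j\le r-1}\big(F_j(x_{i+1})-F_j(x_i)\big)=\det_{1\le i,j\le r}\big(F_{j-1}(x_i)\big)=\frac{\Delta(S_r)}{(r-1)!}.$$

The middle equality follows by taking differences of consecutive rows in the larger determinant. This proves the claim. Once $S_a=S$ is fixed, the two halves of the hexagon are mirror images and are tiled independently, which gives the square. ∎

## 4. Enumeration of subsets and Lagrange interpolation

The next lemma is a form of the standard expression for the density of an orthogonal polynomial ensemble (see [8]). We prove it by averaging interpolation formulas with squared determinants as weights. That device is familiar from least squares, where it goes back to Jacobi; see [4] for a modern version.

**Lemma 5.** *Let $X$ be a finite set of real numbers containing $0$, and let $1\le a\le|X|$. Suppose that a polynomial $g$ of degree less than $a$ and a number $L$ satisfy*

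$$\sum_{x\in X}g(x)f(x)=Lf(0)\tag{4.1}$$

*for all polynomials $f$ of degree less than $a$. Then, with $S$ running over the $a$-element subsets of $X$,*

$$g(0)\sum_S\Delta(S)^2=L\sum_{S\ni0}\Delta(S)^2.$$

*Proof.* For an $(a-1)$-element set $T\subseteq X$, put $\pi_T(x)=\prod_{t\in T}(x-t)$. This vanishes for $x\in T$, while for $x\notin T$ we have $\Delta(T\cup\{x\})^2=\Delta(T)^2\pi_T(x)^2$.

Since $\deg g<a$, Lagrange interpolation at the points of $S$ gives

$$g(0)=\sum_{x\in S}g(x)\,\frac{\pi_{S\setminus\{x\}}(0)}{\pi_{S\setminus\{x\}}(x)}.$$

Multiply by $\Delta(S)^2$, sum over $S$, and write $T=S\setminus\{x\}$. Applying (4.1) with $f=\pi_T$, we obtain

$$g(0)\sum_S\Delta(S)^2=\sum_T\Delta(T)^2\pi_T(0)\sum_{x\in X}g(x)\pi_T(x)=L\sum_T\Delta(T)^2\pi_T(0)^2=L\sum_{S\ni0}\Delta(S)^2.\qquad∎$$

## 5. Sum evaluations

It remains to verify (4.1) for the polynomial (2.1). We first locate some of its zeros.

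**Lemma 6.** *If $1\le N\le2n-1$, then $g_n(x,N)=0$ for every nonzero $x\in X_N$.*

*Proof.* The numbers $u=\frac{N-1}2-x$ and $v=\frac{N-1}2+x$ are distinct nonnegative integers with $u+v\le2n-2$, and

$$g_n(x,N)=\sum_{i=0}^{n-1}\frac1{2n-2i-1}\binom ui\binom{-v-1}i\binom{v-u-1}{2n-2i-2}.$$

Suppose $v>u$. A nonzero term would need $i\le u$ and $2n-2i-2\le v-u-1$, and hence $2n-1\le u+v$. So every term vanishes.

Suppose instead that $d=u-v>0$. Writing out the last two binomial coefficients gives

$$g_n(x,N)=\frac1{v!\,d!}\sum_{i=0}^{n-1}(-1)^i\binom ui\,(i+1)_v\,(2n-2i)_{d-1}.$$

The summand is zero for $i>u$. It is also zero for $n\le i\le u$, since then $0\le2i-2n\le d-2$ and so $(2n-2i)_{d-1}=0$. We may therefore take the sum over $0\le i\le u$. It is then, up to sign, the $u$-th difference of a polynomial in $i$ of degree $v+d-1=u-1$. Hence it is zero. ∎

We now treat $N$ as a variable and count zeros. The same principle is applied to determinants in [1], and in Zavrotsky's argument in [7]. Here it is applied to a single sum.

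**Lemma 7.** *For every positive integer $N$ and every polynomial $f$ of degree at most $2n-1$,*

$$\sum_{x\in X_N}g_n(x,N)f(x)=L_n(N)f(0).$$

*Proof.* For $0\le r\le2n-1$, put $M_r(N)=\sum_{x\in X_N}x^rg_n(x,N)$. We must show that $M_0=L_n$, and that $M_r=0$ for $r\ge1$.

By (3.1), the power sum $\sum_{x\in X_N}x^{j-1}=F_j(N/2)-F_j(-N/2)$ is an odd polynomial in $N$ of degree at most $j$. Recall that $g_n$ is even in $N$ and has total degree at most $2n-2$. It follows that $M_r$ is an odd polynomial in $N$ of degree at most $2n-1+r$.

Let $r\ge1$. By Lemma 6, every term of $M_r(N)$ is zero for $N=1,2,\dots,2n-1$. Being odd, $M_r$ has the $4n-1$ zeros $0,\pm1,\dots,\pm(2n-1)$. Its degree is at most $4n-2$, so $M_r=0$.

Let $r=0$. For even $N$ we have $0\notin X_N$. So Lemma 6 and oddness give $M_0$ the $2n-1$ zeros $0,\pm2,\dots,\pm(2n-2)$. Its degree is at most $2n-1$, so it is a constant multiple of $L_n$. The constant is $1$, because

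$$M_0(1)=g_n(0,1)=\frac1{2n-1}=L_n(1).\qquad∎$$

This completes the proof of Theorems 1 and 2.

*Remark.* The polynomial $g_n$ is classical, although the proof does not use this. For $N\ge2n$, Lemma 7 shows that $xg_n(x,N)$ is a multiple of the discrete Chebyshev polynomial of degree $2n-1$ on $X_N$. It also shows that $g_n/L_n$ is the associated Christoffel–Darboux kernel with one argument equal to $0$. The expression (2.1) comes from the product generating function [9, §9.1] for the Wilson polynomials $W_{n-1}\big(-x^2;\frac{1+N}2,\frac{1-N}2,\frac12,1\big)$.

## References

1. M. Ciucu and C. Krattenthaler, *The number of centered lozenge tilings of a symmetric hexagon*, J. Combin. Theory Ser. A **86** (1999), 103–126; arXiv:math/9712209.
2. H. Cohn, M. Larsen and J. Propp, *The shape of a typical boxed plane partition*, New York J. Math. **4** (1998), 137–165.
3. G. David and C. Tomei, *The problem of the calissons*, Amer. Math. Monthly **96** (1989), 429–431.
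4. M. Dereziński and M. K. Warmuth, *Unbiased estimates for linear regression via volume sampling*, Adv. Neural Inf. Process. Syst. **30** (2017), 3084–3093; arXiv:1705.06908.
5. I. Fischer, *Enumeration of rhombus tilings of a hexagon which contain a fixed rhombus in the centre*, J. Combin. Theory Ser. A **96** (2001), 31–88; arXiv:math/9906102.
6. M. Fulmek and C. Krattenthaler, *The number of rhombus tilings of a symmetric hexagon which contain a fixed rhombus on the symmetry axis, I*, Ann. Comb. **2** (1998); arXiv:math/9712244.
7. H. Helfgott and I. M. Gessel, *Enumeration of tilings of diamonds and hexagons with defects*, Electron. J. Combin. **6** (1999), #R16; arXiv:math/9810143.
8. K. Johansson, *Non-intersecting paths, random tilings and random matrices*, Probab. Theory Related Fields **123** (2002), 225–280.
9. R. Koekoek, P. A. Lesky and R. F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their $q$-Analogues*, Springer, 2010.
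10. P. A. MacMahon, *Combinatory Analysis*, vol. 2, Cambridge University Press, 1916.
11. J. Propp, *Enumeration of matchings: problems and progress*, in: New Perspectives in Algebraic Combinatorics, MSRI Publ. **38**, Cambridge University Press, 1999, 255–291.
12. M. Schönfelder, *The 1/3-phenomenon of placement probabilities of tilings in the semiregular hexagon*, preprint (2026), arXiv:2607.10449.
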